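\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global solutions of the Zakharov--Kuznetsov equation on $\R\times\T$\\ for decaying data below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Zakharov--Kuznetsov equation on the cylinder for real data of arbitrary size. If $u_0$ and $xu_0$ belong to $H^s$ with $s>-1/4$, we construct a global solution. It is the unique limit of smooth solutions and depends continuously on the data, in norms that are local in $x$. Picard iteration in $H^s$ stops at $s=3/4$, and global wellposedness was known for $s>11/13$. For data with pointwise Fourier bounds, which include randomized data, we reach $s>-2/3$ globally, and $s>-1/2$ locally without any decay. The proof rests on the fact that high frequencies escape to the left faster than any disturbance can come back.
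\end{abstract}

\section{Introduction}

\subsection{Historical background}

We consider real solutions of the Zakharov--Kuznetsov equation \cite{ZK}
\begin{equation}\label{ZK}
u_t+\p_x\Delta u=\tfrac12\p_x(u^2),\qquad u(0)=u_0,\qquad (x,y)\in\R\times\T .
\end{equation}
The linear flow $S(t)$ is the Fourier multiplier $e^{it\phi(p)}$, where $p=(\xi,\eta)$ and $\phi(p)=\xi(\xi^2+\eta^2)$. The mass $\int u^2$ and the energy $\int\frac12|\nabla u|^2+\frac16u^3$ are conserved, and the scaling exponent is $s=-1$.

On $\R^2$, the results of \cite{F,GH,MP} were followed by Kinoshita's local wellposedness theorem for $s>-1/4$, which gives global solutions in $L^2$ \cite{Ki}. The theory on the cylinder is far from this. After \cite{LPS}, Molinet and Pilod \cite{MP} proved global wellposedness in $H^1$. Osawa \cite{O} obtained local wellposedness for $s>9/10$, and Osawa and Takaoka \cite{OT} global wellposedness for $s>29/31$. Cao-Labora \cite{CL} reached $s>3/4$ locally, and $s>1/2$ under a low frequency condition, and showed that iteration cannot go below these exponents. The same paper constructs local solutions for randomized data when $s>-1/26$. The best global result that we know is $s>11/13$, due to Nowicki-Koth \cite{NK}. In $L^2$, Faminskii and Baykova \cite{FB} constructed global weak solutions, but their uniqueness theorem requires data in a weighted $H^1$ space.

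For KdV, it has been known since Kato \cite{Ka} and Kruzhkov and Faminskii \cite{KF} that decay on the right can replace regularity, down to $L^2$. Inverse scattering extends this to singular data \cite{GRR}. We show that a similar principle holds below $L^2$ for \eqref{ZK}, without any use of integrability.

\subsection{Deterministic result}

A \emph{smooth solution} is a real solution that is continuous in time with values in every $H^m$. We use the following result of \cite{MP} (see also \cite[Theorem 1.1]{NK}). Real data in $\bigcap_mH^m$ generate global smooth solutions, which conserve mass and energy. On bounded time intervals, the flow is Lipschitz on bounded subsets of $H^1$.

As in \cite{KT,KV}, rough solutions will be limits of smooth ones. The convergence takes place in the Fr\'echet space
\[
\mathcal Z^s=C(\R;H^s_{\rm loc})\cap\bigcap_{r<1}C(\R\setminus\{0\};H^r_{\rm loc}).
\]

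\begin{theorem}\label{thS}
Let $-1/4<s<1$, and let $u_0$ be real with $u_0,\,xu_0\in H^s(\R\times\T)$. There is a unique $u\in\mathcal Z^s$ with the following property. Whenever real Schwartz functions $u_{0,n}$ converge to $u_0$ in $H^s$, with $xu_{0,n}$ bounded in $H^s$, the corresponding smooth solutions converge to $u$ in $\mathcal Z^s$.

We have $u(0)=u_0$, and $u$ solves \eqref{ZK} in the sense of distributions for $t\neq0$. The map $u_0\mapsto u\in\mathcal Z^s$ is uniformly continuous for the $H^s$ distance on each set $\{\|u_0\|_{H^s}+\|xu_0\|_{H^s}\le A\}$.
\end{theorem}

The theorem covers all compactly supported $L^2$ data. It also covers the decaying data of \cite[Remark 1.1]{CL}, with no cancellation condition.

\begin{remark}
The decay hypothesis and the local topology are the price for going a full derivative below the threshold for iteration. We do not prove that $u(t)$ stays in $H^s(\R\times\T)$, and uniqueness is asserted among limits of smooth solutions. We do not claim that the exponent $-1/4$, or the exponent $-2/3$ below, is optimal.
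\end{remark}

\subsubsection*{Outline of the obstructions and the proof}

For $s=-\sigma<0$ no conservation law controls the $H^s$ norm, and the resonances found in \cite{CL} prevent iteration on a fixed time interval. The part of the data at frequencies up to $N$ has $L^2$ norm $M\les N^\sigma$. We combine three facts.
\begin{enumerate}
\item If $\sigma<1/4$, iteration works for such data up to time $N^{-3/2}$.
\item By then, waves of frequency $N$ have moved a distance $N^{1/2}$ to the left.
\item For solutions with $L^2$ norm $M$, a modification made on the left spreads to the right at speed at most about $M^2$, up to exponentially small errors. This is the speed of a planar soliton with that norm.
\end{enumerate}
Since $M^2\ll N^{1/2}$, we may erase the solution on the far left at time $N^{-3/2}$. The effect near the origin is negligible for a long time, however complicated the erased part would have become. What remains lives at a lower frequency, so iteration works for longer and we can repeat. We end with a smooth solution whose norms depend only on the rough norm of the data. The conservation laws then control it for all times.

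Frequency dependent time intervals go back to \cite{KoT,IKT}. The third fact comes from Kato's weighted identity \cite{Ka}, and is related to the monotonicity formulas of Martel and Merle \cite{MM}. The repeated erasing procedure is, to our knowledge, new.

\subsection{Probabilistic result}

Let $\mathcal G^\alpha$ be the Fourier--Lebesgue space with norm $\sup_p\jb p^\alpha|\hat f(p)|$; spaces of this kind were used for KdV-type equations by Gr\"unrock \cite{G}. The elements of $\mathcal G^\alpha$ are the data called \emph{generic in $H^{(\alpha-1)-}$} in \cite{CL}. They belong to $H^s$ for all $s<\alpha-1$. For these data we can go further, and no randomness is needed.

\begin{theorem}\label{thF}
Let $1/3<\alpha\le1$ and $s<\alpha-1$, and let $u_0$ be real with $u_0,\,xu_0\in\mathcal G^\alpha$. There is a unique $u\in\mathcal Z^s$ with the following property. Whenever real Schwartz functions $u_{0,n}$ converge to $u_0$ as distributions, with $u_{0,n}$ and $xu_{0,n}$ bounded in $\mathcal G^\alpha$, the corresponding smooth solutions converge to $u$ in $\mathcal Z^s$.

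We have $u(0)=u_0$, and $u$ solves \eqref{ZK} for $t\ne0$. On sets where $u_0$ and $xu_0$ are bounded in $\mathcal G^\alpha$, the map $u_0\mapsto u\in\mathcal Z^s$ is continuous for the convergence of distributions.
\end{theorem}

\begin{theorem}\label{thL}
Let $1/2<\alpha\le1$ and $u_0\in\mathcal G^\alpha$. There is $T>0$, depending only on $\alpha$ and $\|u_0\|_{\mathcal G^\alpha}$, such that \eqref{ZK} has a solution in $L^\infty([0,T];\mathcal G^\alpha)\cap C([0,T];H^s)$ for all $s<\alpha-1$. It is the unique fixed point of the Duhamel map in a ball of the space $X_0$ of Section \ref{secF}, and it is a Lipschitz function of the data.
\end{theorem}

The randomization in \cite{CL} is $\operatorname{Re}\sum_{k\in\mathbb Z^2}\mathfrak g_kP_ku_0$. Here the $\mathfrak g_k$ are independent standard Gaussians, and the $P_k$ form a smooth partition of unity at unit scale in frequency. Almost surely $|\mathfrak g_k|\les_\eps\jb k^\eps$ for all $\eps>0$. So the randomization preserves the bounds on $\hat u_0$ and $\p_\xi\hat u_0$, up to an arbitrarily small loss in $\alpha$. This gives the following.

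\begin{corollary}
Let $u_0$ be generic in $H^{s-}$. If $s>-1/2$, its randomization almost surely has a local solution. If $s>-2/3$ and $xu_0$ is also generic in $H^{s-}$, it almost surely has a global solution in the sense of Theorem \ref{thF}.
\end{corollary}

Theorem \ref{thS} also gives global solutions for the massive Gaussian free field multiplied by a cutoff in $x$. This is the regularity of the Gibbs measure, which motivates the probabilistic part of \cite{CL}. We do not construct an invariant measure.

\subsubsection*{Outline of the proof and obstructions}

The exponent $\alpha=1/2$ is the limit of iteration in $\mathcal G^\alpha$. Indeed, in the first example of \cite[Section 2.6]{CL}, two inputs of height $N^{-\alpha}$ produce an output of height $N^{1/2-2\alpha}$. Theorem \ref{thF} passes this limit because it only needs iteration up to time $N^{-2/3}$. A further difficulty is that the Hessian of $\phi$ degenerates on the lines $\eta=\pm\sqrt3\xi$, where the Fourier transform of the solution can be large. We allow for this with singular weights.

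\subsection{Organization of the paper}

Section \ref{secG} deduces Theorems \ref{thS} and \ref{thF} from a short time bilinear estimate, Proposition \ref{bil}. Section \ref{secS} proves that estimate for Sobolev data. Section \ref{secF} proves it for generic data and also gives Theorem \ref{thL}.

\subsection{Notation}

We write $dp$ for the product of Lebesgue and counting measure on $\R\times\mathbb Z$. A \emph{row} is a set on which $\eta$ is constant. We put
\[
v(p)=\p_\xi\phi=3\xi^2+\eta^2,\qquad d(p)=\big|\sqrt3|\xi|-|\eta|\big| .
\]
For $1\le N\le\infty$, $J_N$ is the multiplier $\jb{p/N}^{7/4}$, so that $J_\infty=1$. For a function $w(t,x,y)$, we denote by $\tilde w(p,\lambda)$ its space-time Fourier transform at $(p,\phi(p)+\lambda)$.

In bilinear expressions, $p=p_1+p_2$ and $\Omega=\phi(p_1)+\phi(p_2)-\phi(p)$. The dyadic sizes of $\jb{p_1}$ and $\jb{p_2}$ are $P_1$ and $P_2$. We set $K=\min(P_1,P_2)$ and $K'=\max(P_1,P_2)$. Implicit constants may depend on the fixed exponents.

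\section{Proof of Theorems \ref{thS} and \ref{thF}}\label{secG}

\subsection{Reduction to a bilinear estimate}

We treat two settings at once.
\begin{itemize}
\item[(S)] $E=H^s$ with $-1/4<s<1$. We put $\sigma=\max(0,-s)$ and $\mu=3/2$.
\item[(F)] $\|f\|_E=\sup_p\jb p^\alpha\omega(p)^{-1}|\hat f(p)|$, with $\omega=1+d^{-1/6}$ and $1/3<\alpha<1$. We put $\sigma=1-\alpha$ and $\mu=2/3$.
\end{itemize}
In both settings $E\subset H^{-1}$, and
\begin{equation}\label{emb}
\mu+2\sigma<2,\qquad \|f\|_{H^r}\les N^{\sigma+r}\|J_Nf\|_E\quad\text{for }0\le r\le\tfrac{13}{12}.
\end{equation}

Let $0\le\beta\le1$, and put $\gamma=2+\beta v+3i\beta^2\xi-\beta^3$ and $\Gamma=1+\beta|p|^2$. Then $\operatorname{Re}\gamma\ge\Gamma$ and $|\gamma\pm i\lambda|\approx\Gamma+|\lambda|$. Let $\mathcal S_\beta g$ be the function with spatial Fourier transform $e^{it\phi-|t|\gamma}\hat g$. Replacing $\xi$ by $\xi+i\beta$ in $\phi$ gives Kato's identity
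\begin{equation}\label{kato}
e^{\beta x}S(t)f=e^{2t}\mathcal S_\beta(e^{\beta x}f)(t),\qquad t\ge0.
\end{equation}
It holds whenever $f$ and $e^{\beta x}f$ lie in some $H^r$, $r\in\R$. The associated Duhamel operator is
\[
\mathcal D_\beta F=\mathcal RF-\mathcal S_\beta\big(\mathcal RF(0)\big),\qquad \widetilde{\mathcal RF}=\frac{\tilde F}{\gamma+i\lambda}.
\]
Fix a real $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. For $0<\tau\le1$ we define
\[
B_\beta(w_1,w_2)=\tfrac12\mathcal D_\beta F,\qquad F=(\p_x-\beta)\big(e^{2t}\vartheta(t/\tau)w_1w_2\big).
\]
If $w_1=e^{-2t}V$ and $w_2=e^{-2t}e^{\beta x}w$ on $[0,\tau]$, then \eqref{kato} shows that on this interval
\begin{equation}\label{duh}
B_\beta(w_1,w_2)=e^{-2t}e^{\beta x}\,\tfrac12\int_0^tS(t-t')\p_x(Vw)\,dt'.
\end{equation}

\begin{proposition}\label{bil}
There are $c>0$ and Banach spaces $X_\beta\subset C(\R;H^{-1})$ such that, uniformly in $\beta\in[0,1]$,
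\[
\sup_t\|w(t)\|_E\les\|w\|_{X_\beta},\qquad \|\mathcal S_\beta g\|_{X_\beta}\les\|g\|_E .
\]
Moreover, for $1\le N<\infty$, $\tau=N^{-\mu}$ and $N\le N'\le\infty$,
\[
\|J_{N'}B_\beta(w_1,w_2)\|_{X_\beta}\les N^{-3c}\|J_Nw_1\|_{X_0}\|J_{N'}w_2\|_{X_\beta}.
\]
\end{proposition}

We assume this proposition for the rest of the section.

\begin{lemma}\label{short}
Let $N$ be large, and let $u,u'$ be smooth solutions with $\|J_Nu(0)\|_E,\|J_Nu'(0)\|_E\le N^c$. For $0\le t\le N^{-\mu}$ there is a linear operator $\mathcal L(t)$ on $E$ such that
\[
u(t)-u'(t)=(S(t)+\mathcal L(t))(u(0)-u'(0)),\qquad
\|J_{N'}e^{\beta x}\mathcal L(t)g\|_E\le N^{-c}\|J_{N'}e^{\beta x}g\|_E
\]
for all $g\in E$, $\beta\in[0,1]$ and $N'\in[N,\infty]$.
\end{lemma}

\begin{proof}
By contraction, $w=\mathcal S_0u(0)+B_0(w,w)$ has a real solution with $\|J_Nw\|_{X_0}\les N^c$. By \eqref{emb} and \eqref{duh}, $e^{2t}w$ is a solution of \eqref{ZK} in $C([0,\tau];H^1)$. The difference $z=e^{2t}w-u$ satisfies $\frac d{dt}\|z\|_{L^2}^2=\int u_xz^2$ and $z(0)=0$. Hence $e^{2t}w=u$ on $[0,\tau]$. Define $w'$ from $u'$ in the same way.

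We have $w-w'=\mathcal S_0(u(0)-u'(0))+B_0(w+w',w-w')$. So the first claim holds with
\[
\mathcal L(t)g=e^{2t}\sum_{n\ge1}\big[B_0(w+w',\cdot)^n\mathcal S_0g\big](t).
\]
By \eqref{kato} and \eqref{duh}, $e^{\beta x}\mathcal L(t)g$ is given by the same series with $B_\beta$ and $\mathcal S_\beta(e^{\beta x}g)$. Each application of $B_\beta(w+w',\cdot)$ gains a factor $O(N^{-2c})$.
\end{proof}

\subsection{Speed of propagation to the right}

\begin{lemma}\label{speed}
For $0<\theta<1$ there is $C_\theta$ with the following property. Let $u,u'$ be smooth solutions that coincide on $\{x\ge-R\}$ at time $t_0$. Let $b\ge1$ satisfy $b\ge C_\theta\sup_t\|(u+u')(t)\|_{H^\theta}$. Then for $t\ge t_0$,
\[
\int_{x>-R/2}|u-u'|^2(t)\le e^{-bR/2+2b^3(t-t_0)}\|(u-u')(t_0)\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $w=u-u'$ and $V=(u+u')/2$. For a smooth weight $\varphi(x)$, bounded together with its derivatives,
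\begin{equation}\label{id}
\frac d{dt}\int\varphi w^2+\int\varphi'(3w_x^2+w_y^2)=\int\varphi'''w^2-2\int Vw(\varphi w)_x .
\end{equation}
Put $Y=\|e^{bx/2}w\|_{L^2}$ and $Z=\|e^{bx/2}\nabla w\|_{L^2}$. First take $\varphi=e^{bx}/(1+e^{bx}/n)$, and write the last term as $\int(V_x\varphi-V\varphi')w^2$. Since $V$ is smooth, Gronwall's inequality and the limit $n\to\infty$ give $Y\in L^\infty_{\rm loc}$ and $Z\in L^2_{\rm loc}$ on $[t_0,\infty)$. By dominated convergence, \eqref{id} then holds with $\varphi=e^{bx}$.

Sobolev embedding gives $\|Vf\|_{L^2}\les_\theta\|V\|_{H^\theta}\|f\|_{H^1}$. We apply this with $f=e^{bx/2}w$. If $C_\theta$ is large, the last term of \eqref{id} is at most
\[
C\|V\|_{H^\theta}(Z+bY)^2\le bZ^2+b^3Y^2 .
\]
The term $bZ^2$ is absorbed by the left side, so $(Y^2)'\le2b^3Y^2$. Finally, $Y(t_0)^2\le e^{-bR}\|w(t_0)\|_{L^2}^2$.
\end{proof}

\subsection{Weighted spaces}

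We will use the following multiplier bound. If $\Psi$ is Schwartz, $\rho\ge1$ and $x_0\in\R$, then
\begin{equation}\label{mult}
\big\|J_N\big(\Psi(\tfrac{x-x_0}\rho)f\big)\big\|_E\le C_\Psi\|J_Nf\|_E ,
\end{equation}
where $C_\Psi$ is a Schwartz seminorm of $\Psi$. Indeed, the multiplication is a convolution in $\xi$, and the polynomial weights change by at most $C\jb{\xi-\xi'}^3$ between $\xi$ and $\xi'$. So it suffices to consider convolution with $\rho\jb{\rho\xi}^{-2}$. This is bounded on $L^2$, and it maps $\omega$ to $O(\omega)$.

Choose $\psi\in C_c^\infty((\frac12,2))$ such that the functions $\psi_\rho=\psi(x/\rho)$, $\rho=2,4,8,\dots$, add up to $1$ for $x\ge2$. With $m=9/10$, define
\[
[g]_N=\sum_{\rho\ge2}\rho^m\|J_{N\sqrt\rho}(\psi_\rho g)\|_E,\qquad \|g\|_{W_N}=\|J_Ng\|_E+[g]_N,\qquad W=W_\infty .
\]
These norms measure decay on the right only. For $a\ge1$ we have $J_{aN}\le J_N\le a^{7/4}J_{aN}$, and the norms $W_N$ satisfy the same inequalities.

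Fix a smooth $\chi$ equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Let $\chi_R=\chi(x/R)$.

\begin{lemma}\label{wts}
Let $R\ge2$ and $0\le t\le1$.
\begin{itemize}
\item[(a)] $\|g\|_W\les\|g\|_E+\|g\|_E^{1-m}\|xg\|_E^m$.
\item[(b)] $\|\chi_Rg\|_{W_N}\les\log R\,\|g\|_{W_N}$ for $1\le N\le\infty$.
\item[(c)] $S(t)$ has norm $O(1)$ on $W$. In Lemma \ref{short}, $\mathcal L(t)$ has norm $O(N^{-c})$ on $W_N$ and on $W$.
\item[(d)] If $N<\infty$ and $R\le2N^2t$, then $\|\chi_RS(t)g\|_{W_N}\les\log R\,\|g\|_W$.
\item[(e)] If $g$ is supported in $\{x\le-R'\}$, then $\|\chi_RS(t)g\|_W\les Re^{-R'/R}\|g\|_E$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{mult}, $\|\psi_\rho g\|_E\les\min(\|g\|_E,\rho^{-1}\|xg\|_E)$. This gives (a).

For the other parts we use two inequalities, valid for $\rho\ge1$ and $0\le\beta\le1/R$:
\begin{equation}\label{aux}
[f]_N\les\rho^m\|J_{N\sqrt\rho}\,e^{x/\rho}f\|_E,\qquad
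\|\chi_Rf\|_{W_N}\les\log R\,\|J_Ne^{\beta x}f\|_E+[f]_N .
\end{equation}
For the first, multiplication by $\psi_{\rho'}e^{-x/\rho}$ has norm $O(e^{-\rho'/4\rho})$ by \eqref{mult}. Since $m>7/8$, we have
\[
\sum_{\rho'}\rho'^m(1+\rho/\rho')^{7/8}e^{-\rho'/4\rho}\les\rho^m .
\]
For the second, $(\chi_R-\sum\psi_\rho)e^{-\beta x}$ is a sum of $O(\log R)$ multipliers of the form \eqref{mult}. Also $\sum\|J_N\psi_\rho f\|_E\le[f]_N$ and $[\chi_Rf]_N=[f]_N$. Taking $\beta=0$ gives (b).

Now put $g_\rho=\psi_\rho g$ for $\rho\ge2$, and $g_1=g-\sum_{\rho\ge2}g_\rho$. Then
\[
\sum_{\rho\ge1}\rho^m\|J_{N\sqrt\rho}\,g_\rho\|_E\les\|g\|_{W_N}.
\]
Let $\Psi$ be a Schwartz function equal to $e^x$ for $x\le3$. Since $g_\rho$ is supported in $\{x\le2\rho\}$, we have $e^{\beta x}g_\rho=\Psi(\beta x)g_\rho$ for $0<\beta\le1/\rho$. Hence
\[
\|J_{N'}e^{\beta x}g_\rho\|_E\les\|J_{N'}g_\rho\|_E
\]
for such $\beta$ and every $N'$. Part (c) follows by applying the first inequality in \eqref{aux} to $f=S(t)g_\rho$ and to $f=\mathcal L(t)g_\rho$, using \eqref{kato} and Lemma \ref{short} with $\beta=1/\rho$.

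For (d), identity \eqref{kato} gives $\|J_{N'}e^{\beta x}S(t)f\|_E\les\|e^{\beta x}f\|_E$ whenever $\beta tN'^2\ge1/2$. We use this for $f=g_\rho$ and $N'=N\sqrt\rho$. With $\beta=1/\rho$, it gives $[S(t)g_\rho]_N\les\rho^m\|g_\rho\|_E$. With $\beta=1/(R\rho)$, it gives $\|J_Ne^{\beta x}S(t)g_\rho\|_E\les\rho^{7/8}\|g_\rho\|_E$. We insert these bounds in the second inequality of \eqref{aux} and sum over $\rho$.

For (e), write $e^{x/R}g=e^{-R'/R}\Psi(\frac{x+R'}R)g$. Then use \eqref{kato}, \eqref{mult} and \eqref{aux} with $\rho=R$ and $\beta=1/R$.
\end{proof}

\subsection{Removal of the high frequencies}

Fix $A,T,L\ge1$ and $0<r<1$. By \eqref{emb}, we can choose $\eps>0$ with $4\eps<c$ and $7\eps\le2-\mu-2\sigma$. We define
\[
N_j=2^{(1+\eps)^j},\qquad t_j=N_j^{-\mu},\qquad R_j=N_{j-1}^2t_j,\qquad \chi^j=\chi_{R_j}.
\]
Then $R_{j+1}=R_j^{1+\eps}$ and
\begin{equation}\label{Rj}
R_j\ge N_j^{2\sigma+5\eps}.
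\end{equation}
We only consider $j\ge j_0$, where $j_0$ is large in terms of $A,T,L,r$ and the fixed exponents.

Let $u_0$ be a real Schwartz function with $\|u_0\|_W\le A$, and let $u$ be its solution. Take any $n>j_0$ so large that $\|u_0\|_{W_{N_n}}\le N_n^\eps$. This is the only choice that depends on the smoothness of $u_0$. Put $t_n^-=0$, and $t_j^-=t_{j+1}$ for $j<n$.

We define smooth solutions $u_j$ on $[t_j^-,\infty)$, by downward induction on $j$, through
\[
u_n=u,\qquad u_{j-1}(t_j)=\chi^ju_j(t_j).
\]
Let $g_j=u_j(t_j^-)$.

\begin{lemma}\label{chain}
For $j_0\le j\le n$ we have
\[
\|g_j\|_{W_{N_j}}\le N_j^\eps,\qquad \sup_{t_j^-\le t\le t_j}\|\chi^j(u_j(t)-S(t)u_0)\|_W\le N_{j-1}^{-\eps}.
\]
\end{lemma}

\begin{proof}
The first bound holds for $j=n$. Assume the first bound for $j$ and, if $j<n$, the second bound for $j+1$. Then
\begin{equation}\label{gj}
g_j=S(t_j^-)u_0-f_j+e_j,\qquad \|e_j\|_W\le N_j^{-\eps}.
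\end{equation}
Here $f_n=e_n=0$, and $f_j=(1-\chi^{j+1})S(t_j^-)u_0$ for $j<n$. By Lemma \ref{wts}(b),(c), both $f_j$ and $g_j$ have norm $O(A\log N_j)$ in $W$.

We apply Lemma \ref{short} with $u'=0$, together with Lemma \ref{wts}(c). For $t_j^-\le t\le t_j$ this gives
\[
u_j(t)=S(t-t_j^-)g_j+r_j(t),\qquad\|r_j(t)\|_{W_{N_j}}\les N_j^{-3\eps}.
\]
The function $f_j$ is supported in $\{x\le-R_{j+1}\}$. So Lemma \ref{wts}(b),(c),(e) yields
\[
\|\chi^j(u_j(t)-S(t)u_0)\|_W\les\big(N_j^{-\eps}+AR_je^{-R_j^\eps}\big)\log N_j .
\]
For large $j_0$, this implies the second bound for $j$.

Next, $t_j-t_j^-\ge t_j/2$, so Lemma \ref{wts}(d) applies with $N=N_{j-1}$ and $R=R_j$. It follows that
\[
\|g_{j-1}\|_{W_{N_{j-1}}}\les A\log^2N_j+(N_j/N_{j-1})^{7/4}N_j^{-3\eps}\log N_j\les A\log^2N_j .
\]
For large $j_0$, this implies the first bound for $j-1$.
\end{proof}

We now check that the erased parts do not come back. Conservation of mass and energy, with the inequality $\int|f|^3\les\|f\|_{L^2}^2\|f\|_{H^1}$, gives $\|u_j(t)\|_{H^1}\les\|g_j\|_{H^1}+\|g_j\|_{L^2}^2$. By \eqref{emb} and Lemma \ref{chain}, for all $t\ge t_j^-$,
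\[
\|u_j(t)\|_{L^2}\les N_j^{\sigma+\eps},\qquad\|u_j(t)\|_{H^1}\les N_j^{1+\sigma+\eps},\qquad\|u_j(t)\|_{H^\eps}\les N_j^{\sigma+2\eps}.
\]
The solutions $u_j$ and $u_{j-1}$ coincide on $\{x\ge-R_j\}$ at time $t_j$. We apply Lemma \ref{speed} with $\theta=\eps$ and $b\approx N_j^{\sigma+2\eps}$. By \eqref{Rj} we have $2b^2T\le R_j/4$, and therefore
\[
\int_{x>-R_j/2}|u_j-u_{j-1}|^2(t)\le e^{-R_j/8},\qquad t_j\le t\le T,\quad j_0<j\le n.
\]
Interpolating with the $H^1$ bound gives $\|\chi_L(u_j-u_{j-1})(t)\|_{H^r}\le N_j^{-1}$. Summing over $j>i$, we obtain
\begin{equation}\label{late}
\sup_{t_i^-\le t\le T}\|\chi_L(u-u_i)(t)\|_{H^r}\le N_i^{-1},\qquad j_0\le i\le n .
\end{equation}

Let $s_0\le r$ be such that $E\subset H^{s_0}$. Every $t\in[0,t_i]$ lies in $[t_j^-,t_j]$ for some $j$ with $i\le j\le n$. We use \eqref{late} and Lemma \ref{chain} for this $j$, and get
\begin{equation}\label{early}
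\sup_{0\le t\le t_i}\|\chi_L(u(t)-S(t)u_0)\|_{H^{s_0}}\les N_{i-1}^{-\eps}.
\end{equation}

\subsection{End of the proof}

Let $u_0,u_0'$ be real Schwartz functions of norm at most $A$ in $W$, and put $\varrho=\|u_0-u_0'\|_W$. Given $k>i\ge j_0$, we run the construction for both data with the same $n>k$. By \eqref{gj},
\[
\|g_k-g_k'\|_W\les\varrho\log N_k+N_k^{-\eps}.
\]
By Lemmas \ref{short} and \ref{wts}, we have $\|g_{j-1}-g_{j-1}'\|_W\les\log N_j\,\|g_j-g_j'\|_W$. Hence
\[
\|g_i-g_i'\|_W\le e^{Ck^2}(\varrho+N_k^{-\eps}).
\]
Since $N_k$ grows doubly exponentially, the right side can be made arbitrarily small by choosing first $k$ large and then $\varrho$ small.

For fixed $i$, the functions $g_i$ and $g_i'$ are bounded in $H^{13/12}$, uniformly in the data. By interpolation they are close in $H^1$. The $H^1$ theory then shows that $u_i$ and $u_i'$ are close in $C([t_{i+1},T];H^1)$.

We combine this with \eqref{late} and \eqref{early}, and take $i$ large. It follows that
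\[
\sup_{0\le t\le T}\|\chi_L(u-u')(t)\|_{H^{s_0}}+\sup_{1/T\le t\le T}\|\chi_L(u-u')(t)\|_{H^r}\longrightarrow0\quad\text{as }\varrho\to0,
\]
uniformly in the data. The symmetry $(t,x)\mapsto(-t,-x)$ handles negative times. By Lemma \ref{wts}(a), we reach the following conclusion. On real Schwartz data with $\|u_0\|_E+\|xu_0\|_E\le A$, the solution map is uniformly continuous from the distance of $E$ to $\mathcal Z^{s_0}$. It therefore extends uniquely to the closure. The limits solve \eqref{ZK} for $t\neq0$, because the convergence holds in $L^2_{\rm loc}$ there.

Theorem \ref{thS} follows by taking $E=H^s$ and $s_0=s$, since cutoff and mollification provide Schwartz approximations of the data.

For Theorem \ref{thF}, cutoff and mollification again give approximations, with $u_{0,n}$ and $xu_{0,n}$ bounded in $\mathcal G^\alpha$. We use setting (F) with an exponent $\alpha'<\alpha$ satisfying $\alpha'>\max(1/3,s+1)$, and we take $s_0=s$. A sequence with these bounds has equi-Lipschitz Fourier transforms. If it converges as distributions, it therefore converges in $\mathcal G^{\alpha'}\subset E$. This proves the theorem. \qed

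\section{Proof of Proposition \ref{bil} for Sobolev data}\label{secS}

\subsection{Reduction to free waves}

We begin with three estimates that serve in both settings. With $h_\tau(\lambda)=\tau\jb{\tau\lambda}^{-2}$ and $F$ as in the definition of $B_\beta$,
\begin{gather}
|\widetilde{\mathcal S_\beta g}|\les\Gamma(\Gamma+|\lambda|)^{-2}|\hat g|,\label{hom}\\
|\tilde F(p,\lambda)|\les(|\xi|+\beta)\int|\tilde w_1(p_1,\lambda_1)||\tilde w_2(p_2,\lambda_2)|\,h_\tau(\lambda-\lambda_1-\lambda_2-\Omega)\,dp_1d\lambda_1d\lambda_2,\label{conv}\\
\frac{\jb{p/N'}^{7/4}}{\jb{p_1/N}^{7/4}\jb{p_2/N'}^{7/4}}\les\jb{K/N}^{-7/4}\qquad(N\le N').\label{ratio}
\end{gather}
The last one is clear if $P_1\les P_2$. Otherwise it holds because $\jb{a/N'}/\jb{a/N}$ is nonincreasing in $a\geq0$. So it is enough to estimate each pair of dyadic pieces without the operators $J$, and then to sum with the factor $\jb{K/N}^{-7/4}$.

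In setting (S) we take the same space for all $\beta$, with norm
\[
\|w\|_X^2=\sum_{P\ \rm dyadic}P^{2s}\Big(\int\|\tilde w(\cdot,\lambda)\|_{L^2(P\le\jb p<2P)}\,d\lambda\Big)^2 .
\]
On each shell $\Gamma$ is comparable to a constant, so the linear bounds follow from \eqref{hom}. They imply
\[
\|\mathcal D_\beta F\|_X^2\les\sum_PP^{2s}\Big(\int\jb\lambda^{-1}\|\tilde F(\cdot,\lambda)\|_{L^2(P\le\jb p<2P)}\,d\lambda\Big)^2 .
\]
Let $f_i\ge0$ be supported in $\jb{p_i}\approx P_i$, with $\|f_i\|_{L^2}=1$. By \eqref{conv} and Minkowski's inequality, it suffices to estimate
\[
\mathcal I=\sup_{\lambda_0}\int\jb\lambda^{-1}\|G(\cdot,\lambda-\lambda_0)\|_{L^2}\,d\lambda,\qquad G(p,\lambda)=\int f_1(p_1)f_2(p_2)h_\tau(\lambda-\Omega)\,dp_1 .
\]
For any $\Lambda\ge2$ we have
\begin{equation}\label{split}
\mathcal I\les\log\Lambda\,\sup_\lambda\|G\|_{L^2_p}+\Lambda^{-1/2}\|G\|_{L^2_{p,\lambda}} .
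\end{equation}
Let $\mathfrak h=\sup_{p,\lambda}\int h_\tau(\lambda-\Omega)\,dp_1$, where the integral is over the supports. Cauchy--Schwarz gives
\begin{equation}\label{CS}
\sup_\lambda\|G\|_{L^2_p}^2\le\tau\mathfrak h,\qquad\|G\|_{L^2_{p,\lambda}}^2\les\mathfrak h .
\end{equation}
For fixed $p$, the function $\Omega$ has degree at most two in $\xi_1$, and $\p_{\xi_1}\Omega=v(p_1)-v(p_2)$.

\subsection{Case of separated frequencies}

Let $K'\ge16K$. We follow the proof of the bilinear estimate in \cite{MP}. There are $O(K)$ rows, and $|\p_{\xi_1}\Omega|\approx K'^2$ on each. Hence $\mathfrak h\les K/K'^2$. Taking $\Lambda=2/\tau$ in \eqref{split}, we get
\begin{equation}\label{LH}
\mathcal I\les\tau^{1/2}K^{1/2}K'^{-1}\log(2/\tau).
\end{equation}

\subsection{Case of comparable frequencies}

Let $K'\le8K$. We use the geometric observation of \cite[Lemma 2.5]{CL}. Test $G(\cdot,\lambda)$ against a unit vector of $L^2$, and put $p_3=-p$. Then $\Omega=\sum\phi(p_i)$ is symmetric in the three frequencies. We split the triples according to
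\[
\max_{i,j}|v(p_i)-v(p_j)|\approx KM,\qquad 1\le M\les K\ \text{dyadic},
\]
where $M=1$ includes all smaller values. We also split according to the pair that attains the maximum. By symmetry, we may suppose that this pair is $(1,2)$.

For fixed $p_3$, we claim that $p_1$ lies in two balls of radius $O(M)$. This is trivial if $M\gtrsim K$. Otherwise the vectors $q_i=(\sqrt3\xi_i,\eta_i)$ add up to zero and satisfy $|q_i|^2=|q_3|^2+O(KM)$, with $|q_3|\approx K$. The component of $q_1$ along $q_3$ is then $-\frac12|q_3|+O(M)$. Its orthogonal component is $\pm\frac{\sqrt3}2|q_3|+O(M)$. This proves the claim.

If $M>1$, there are $O(M)$ rows, and each contributes $O(1/(KM))$ to $\mathfrak h$. If $M=1$, the set of $p_1$ has measure $O(1)$, and contributes $O(\tau)$. Applying the first bound in \eqref{CS} to each piece, we obtain
\[
\sup_\lambda\|G\|_{L^2_p}\les\tau+\tau^{1/2}K^{-1/2}\log2K .
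\]
Trivially $\|G\|_{L^2_{p,\lambda}}\les K$. Taking $\Lambda=2K^3/\tau$ in \eqref{split}, we get
\begin{equation}\label{HH}
\mathcal I\les(\tau+\tau^{1/2}K^{-1/2})\log^2(2K/\tau).
\end{equation}

\subsection{Summation}

On the output shell $\jb p\approx P$, the derivative and the Sobolev weights contribute $P^{1+s}(P_1P_2)^{-s}$. In the separated case this is $O(K'K^\sigma)$ and $P\approx K'$, so we sum over $K'$ in $\ell^2$. In the comparable case it is $O((P/K)^{1+s}K^{1+\sigma})$, which is summable over $P\les K$.

By \eqref{ratio}, \eqref{LH} and \eqref{HH}, with $\tau=N^{-3/2}$, the constant in the bilinear estimate is at most a multiple of
\[
\sum_K\jb{K/N}^{-7/4}\big(\tau^{1/2}K^{1/2+\sigma}+\tau K^{1+\sigma}\big)\log^2(2K/\tau)\les N^{\sigma-1/4}\log^22N .
\]
Since $\sigma<1/4$, this proves Proposition \ref{bil} in setting (S). \qed

\section{Proof of Proposition \ref{bil} for generic data and of Theorem \ref{thL}}\label{secF}

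\subsection{Function spaces}

In this section $\omega=1+d^{-\kappa}$, with $\kappa\in\{0,\frac16\}$ and $\frac12-\kappa<\alpha\le1$. The value $\kappa=\frac16$ gives setting (F), and $\kappa=0$ gives $E=\mathcal G^\alpha$. We write $P=\jb p$ and
\[
\omega_*(p)=\min\{(P/d(p))^{4/9},\,P\omega(p)\}.
\]
Then $\omega\les\omega_*$, and $\int_{\jb p\les K}\omega_*^2\,dp\les K^2$.

For a small $\delta>0$ and $\Lambda\ge1$, let $k_\Lambda(\lambda)=\Lambda^\delta(\Lambda+|\lambda|)^{-1-\delta}$. These kernels satisfy
\begin{equation}\label{ker}
k_\Lambda*k_{\Lambda'}\les k_{\max(\Lambda,\Lambda')},\qquad h_\tau\les k_{1/\tau},\qquad k_\Lambda\les\sum_{l\ge0}2^{-l\delta}\,\frac{\mathbf 1_{|\lambda|\le2^l\Lambda}}{2^l\Lambda}.
\end{equation}
We define
\[
\|w\|_{X_\beta}=\sup_t\|w(t)\|_E+\sup_{p,\lambda}\frac{P^\alpha|\tilde w(p,\lambda)|}{\omega(p)k_{\Gamma(p)}(\lambda)+\omega_*(p)k_{P^3}(\lambda)} .
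\]
The stronger singularity $\omega_*$ is thus allowed only at large modulations. The linear bounds of Proposition \ref{bil} follow from \eqref{hom}.

\subsection{Analysis of the resonant set}

For fixed $p$ and $\lambda$, let
\[
\mathcal A=\{p_1:\ \jb{p_1}\approx P_1,\ \jb{p_2}\approx P_2,\ |\Omega-\lambda|\le\Lambda\}.
\]
Let $\varpi_1,\varpi_2\in\{\omega,\omega_*\}$. We call $\Lambda$ \emph{admissible} if $\Lambda\ge\max(\tau^{-1},\beta P_2^2)$, and $\Lambda\ge P_i^3$ whenever $\varpi_i=\omega_*$. We put
\[
\mathcal J=\frac{|\xi|+\beta}\Lambda\int_{\mathcal A}\varpi_1(p_1)\varpi_2(p_2)\,dp_1,\qquad
\Theta=\Big(\frac K{K'}\Big)^{\frac1{36}}\big(K^{\frac12-\kappa-\alpha}+\tau^{\frac12}K^{\frac12+\kappa-\alpha}\big)\log2K .
\]

\begin{lemma}\label{res}
There is $c_0>0$ such that, for every admissible $\Lambda$,
\[
\frac{P^\alpha}{(P_1P_2)^\alpha}\,\mathcal J\les\Theta\,\big(\omega(p)+\omega_*(p)\mathbf 1_{|\lambda|>c_0P^3}\big).
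\]
\end{lemma}

\begin{proof}
We write $d=d(p)$, and we may assume that $\xi\neq0$ and $d\ne0$. Let $\mathfrak m$ be the measure of $\mathcal A$.

We first deal with the singularity of $\omega$ when $\kappa=\frac16$. On a line $\sqrt3\xi_1\pm\eta_1=\text{const}$, the function $\Omega$ is quadratic in $\eta_1$, with leading coefficient $2\xi\mp2\eta/\sqrt3$. This coefficient has modulus at least $d$. So such a line contains $O(\mathfrak n)$ points of $\mathcal A$, where
\[
\mathfrak n=\min\{K,\,1+(\Lambda/d)^{1/2}\}.
\]
The part of $\mathcal A$ where $d(p_i)\le\ell$ therefore has measure $O(\min(\mathfrak m,\ell\mathfrak n))$. We use $\omega(p_1)\omega(p_2)\les1+d(p_1)^{-1/3}+d(p_2)^{-1/3}$ and sum over dyadic $\ell$. This gives
\begin{equation}\label{sing}
\int_{\mathcal A}\omega(p_1)\omega(p_2)\,dp_1\les\mathfrak m+\mathfrak m^{2/3}\mathfrak n^{1/3}.
\end{equation}

\textbf{Case $K'\ge16K$.} Here $P\approx K'$. It suffices to show that
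\begin{equation}\label{goal}
\mathcal J\les K^{1/3}(K/P)^{1/36}\omega(p).
\end{equation}
We will not use the condition $\Lambda\ge\beta P_2^2$, so we may suppose that $p_1$ is the low frequency. There are $O(K)$ rows. Each of them meets $\mathcal A$ inside an interval $I$ of length $O(\Lambda/P^2)$.

Suppose that $\varpi_1=\varpi_2=\omega$. We have $P\mathfrak m/\Lambda\les K/P$, which settles the case $\kappa=0$. If $\kappa=\frac16$, then $P\mathfrak n/\Lambda\les P\omega(p)^3$. So \eqref{sing} gives $\mathcal J\les K^{2/3}P^{-1/3}\omega(p)$, which implies \eqref{goal}.

Suppose that $\varpi_2=\omega_*$. Then $\Lambda\gtrsim P^3$, and Cauchy--Schwarz gives $\mathcal J\les P^{-2}\cdot KP=K/P$.

Suppose finally that $\varpi_1=\omega_*$ and $\varpi_2=\omega$, so that $\Lambda\ge K^3$. By H\"older's inequality and the two bounds in the definition of $\omega_*$,
\[
\int_I\omega_*(p_1)\omega(p_2)\,d\xi_1\les\min\big\{K^{4/9}(|I|^{5/9}+|I|^{7/18}),\ K(|I|+|I|^{2/3})\big\}.
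\]
Multiplying by $KP/\Lambda$, we get
\[
\mathcal J\les\min\big\{(K/P)^{1/9}+K^{-7/18}P^{2/9},\ K^2P^{-1}+KP^{-1/3}\big\}.
\]
The first bound gives \eqref{goal} when $P\le K^3$, and the second when $P\ge K^3$.

\textbf{Case $K'\le8K$.} Here $P\les K$. If some $\varpi_i=\omega_*$, then $(|\xi|+\beta)/\Lambda\les K^{-2}$. So $\mathcal J\les1$ by Cauchy--Schwarz, which is enough. The same applies to the term with the factor $\beta$, since $\beta/\Lambda\les K^{-2}$. It remains to treat $\varpi_1=\varpi_2=\omega$, with $|\xi|$ in place of $|\xi|+\beta$.

Put $j=\eta_1-\eta_2$, $D=3\xi^2-\eta^2$ and $a=12\xi\lambda+9\xi\phi(p)$. Completing the square gives
\[
12\xi(\Omega-\lambda)=(6\xi\xi_1-3\xi^2+\eta j)^2+Dj^2-a .
\]
Hence
\begin{equation}\label{rows}
\mathfrak a:=\frac{|\xi|\mathfrak m}\Lambda\les|\xi|\sum_{|j|\les K}\big(|a-Dj^2|+|\xi|\Lambda\big)^{-1/2}.
\end{equation}
We have $|a-Dj^2|\ge|D|(|j|-j_*)^2$, where $j_*=\max(a/D,0)^{1/2}$. Also $|D|\ge|\xi|d$. Estimating the $O(1)$ terms with $|j|$ closest to $j_*$ separately, we find
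\[
\mathfrak a\les\big((P\tau)^{1/2}+(P/d)^{1/2}\big)\log2K .
\]
Dropping $|a-Dj^2|$ instead gives $\mathfrak a\les KP^{1/2}$. From now on we omit the factor $\log2K$. With
\[
z=(P\tau)^{1/2},\qquad q=\min\{(P/d)^{1/2},\,KP^{1/2}\},\qquad\mathfrak b=P\mathfrak n/\Lambda,
\]
we therefore have
\begin{equation}\label{ab}
\mathfrak a\les z+q,\qquad\mathfrak b\les z(z+q).
\end{equation}

If $|\lambda|\le c_0P^3$, we also have
\begin{equation}\label{better}
\mathfrak a\les z+\min\{(P/d)^{1/2},\,K/P\}.
\end{equation}
This follows from \eqref{ab} when $P\les1$ or $d\ge c_0P^3/K^2$. Otherwise $|\xi|\approx P$ and, for small $c_0$, we have $|a|\approx P^4\gg|D|j^2$. Then \eqref{rows} gives $\mathfrak a\les K/P$.

Let $\bar\omega=\omega(p)$ if $|\lambda|\le c_0P^3$, and $\bar\omega=\omega_*(p)$ otherwise. Note that $q\les K^{1/6}(P/d)^{4/9}$.

For $\kappa=0$ we have $\mathcal J\les\mathfrak a$ and $q\le KP^{-1/2}\cdot P$. So \eqref{ab} and \eqref{better} give $\mathcal J\les KP^{-1/2}\bar\omega$. Multiplying by $P^\alpha K^{-2\alpha}$, we obtain $O(K^{1/2-\alpha}\bar\omega)$, as required.

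For $\kappa=\frac16$, \eqref{sing} gives $\mathcal J\les\mathfrak a+\mathfrak a^{2/3}\mathfrak b^{1/3}$. We claim that
\begin{equation}\label{fin}
\mathcal J\les\big(\tau^{1/2}P^{2/3}+K^{2/3}P^{-1/3}\big)\bar\omega .
\end{equation}
If $|\lambda|\le c_0P^3$, this follows from \eqref{better} and the two inequalities
\[
\mathfrak b\les P\tau^{1/2}\omega(p)^3,\qquad\min\{(P/d)^{1/2},K/P\}\le K^{2/3}P^{-1/2}d^{-1/6}.
\]
For the other values of $\lambda$, \eqref{ab} gives $\mathcal J\les\tau^{1/2}P^{2/3}+P^{1/6}q$. We then use
\[
P^{1/6}q\les K^{1/3}(P/d)^{4/9},\qquad P^{1/6}q\le K^{2/3}P^{-1/3}\cdot Pd^{-1/6},
\]
together with $K^{1/3}\les K^{2/3}P^{-1/3}$. This proves \eqref{fin}. Multiplying it by $P^\alpha K^{-2\alpha}$, we obtain $O((\tau^{1/2}K^{2/3-\alpha}+K^{1/3-\alpha})\bar\omega)$, as required.
\end{proof}

\subsection{Summation}

Let $w_1\in X_0$ and $w_2\in X_\beta$ have norm one, and be localized to $\jb{p_i}\approx P_i$. By \eqref{conv} and \eqref{ker}, $|\tilde F(p,\lambda)|$ is bounded by a multiple of the sum of four terms
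\[
\frac{|\xi|+\beta}{(P_1P_2)^\alpha}\int\varpi_1(p_1)\varpi_2(p_2)\,k_\Lambda(\lambda-\Omega)\,dp_1 ,
\]
each with an admissible $\Lambda$. The same is true of $k_{\Lambda_1}*|\tilde F|$, for any $\Lambda_1\ge1$. We apply the last bound in \eqref{ker} and Lemma \ref{res}, evaluating $k_{\Lambda_1}*|\tilde F|$ at $\lambda=0$. This gives
\begin{equation}\label{two}
P^\alpha|\tilde F|\les\Theta\big(\omega+\omega_*\mathbf 1_{|\lambda|>c_0P^3}\big),\qquad\frac{P^\alpha}{\Lambda_1}\int_{\Lambda_1\le\jb\lambda\le2\Lambda_1}|\tilde F|\,d\lambda\les\Theta\,\omega .
\end{equation}
Since $|\Omega|\les K'^3$, we also have the crude bound
\[
P^\alpha|\tilde F|\les K'^6(\tau^{-1}+|\lambda|)^{-1}.
\]
We take the geometric mean of \eqref{two} and this bound, with weights $1-2\delta$ and $2\delta$, and use $\Theta\gtrsim1/K'$. The two bounds in \eqref{two} then hold with the extra factors $K'^{14\delta}\tau^\delta\jb\lambda^{-\delta}$ and $K'^{14\delta}\tau^\delta\Lambda_1^{-\delta}$, respectively.

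The first of them controls $\widetilde{\mathcal RF}$ pointwise, because
\[
\frac{\jb\lambda^{-\delta}}{\Gamma+|\lambda|}\les k_\Gamma(\lambda),\qquad\jb\lambda^{-1-\delta}\mathbf 1_{|\lambda|>c_0P^3}\les k_{P^3}(\lambda).
\]
The second, summed over dyadic $\Lambda_1$, controls $\sup_t\|\mathcal RF(t)\|_E$. By \eqref{hom}, it also controls $\mathcal S_\beta(\mathcal RF(0))$. Thus
\begin{equation}\label{dyad}
\|B_\beta(w_1,w_2)\|_{X_\beta}\les\tau^\delta K'^{14\delta}\,\Theta .
\end{equation}

Let $\kappa=\frac16$ and $\tau=N^{-2/3}$. Since $\alpha>1/3$, for small $\delta$ we have
\[
\sum_{K\le K'}\jb{K/N}^{-7/4}K'^{14\delta}\,\Theta\les1+\tau^{1/2}N^{2/3-\alpha+15\delta}\les1 .
\]
With \eqref{ratio} and \eqref{dyad}, this proves Proposition \ref{bil} in setting (F), with $3c=2\delta/3$.

Finally, let $\kappa=0$ and $\alpha>1/2$. For small $\delta$, the sum $\sum_{K\le K'}K'^{14\delta}\Theta$ is bounded uniformly in $\tau\le1$. Hence
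\[
\|B_0(w_1,w_2)\|_{X_0}\les\tau^\delta\|w_1\|_{X_0}\|w_2\|_{X_0},
\]
where the nonlinearity is defined by the absolutely convergent integral behind \eqref{conv}. If $\tau^\delta\|u_0\|_{\mathcal G^\alpha}$ is small, the map $w\mapsto\mathcal S_0u_0+B_0(w,w)$ is a contraction on a ball of $X_0$. Its fixed point is a Lipschitz function of $u_0$, and $u=e^{2t}w$ solves \eqref{ZK} on $[0,\tau]$. Continuity in $H^s$ for $s<\alpha-1$ follows by dominated convergence. This proves Theorem \ref{thL}. \qed

\end{document}
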